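\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On Functional Equations for Higher Elliptic Polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The single-valued elliptic polylogarithms are the Kronecker--Eisenstein series $K_{a,b}$, of weight $a+b-1$. In weight $2$ they satisfy Bloch's relations. We prove that non-trivial functional equations also exist in higher weight. On every complex elliptic curve we construct such equations for all $K_{a,b}$ of weights $3$, $4$ and $5$. On the curve with complex multiplication by $\Z[\sqrt{-2}]$ we construct them for $K_{a,1}$ in every weight up to $15$. For the classical polylogarithms the published equations stop at weight $7$. Our equations come from maps of low degree between curves.
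\end{abstract}

\section{Introduction}
\subsection{Summary}

Let $L\subset\C$ be a lattice of covolume $A$, and let $E=\C/L$. For integers $a,b\geq1$ the \emph{single-valued elliptic polylogarithm} (\cite{Za90}, see also \cite{BL,ZG}) is the Kronecker--Eisenstein series
$$K_{a,b}(z)=K^L_{a,b}(z)=\frac{(-1)^bA^{a+b-1}}{\pi^{a+b}}\sum_{\gamma\in L\setminus\{0\}}\frac{\exp\bigl(\pi(z\bar\gamma-\bar z\gamma)/A\bigr)}{\bar\gamma^{\,a}\gamma^{b}}.$$
Its \emph{weight} is $a+b-1$. In weight at least $2$ the series converges absolutely, so $K_{a,b}$ is continuous on $E$. The series $K_{1,1}$ is understood as a distribution. Termwise differentiation gives
\begin{equation}\label{eq:diff}
\partial_zK_{a+1,b}=\partial_{\bar z}K_{a,b+1}=K_{a,b},\qquad \partial_z\partial_{\bar z}K_{1,1}=\delta_0-1/A.
\end{equation}
Hence all $K_{a,b}$ are smooth away from $0$, and $K_{1,1}-\frac2\pi\log|z|$ is smooth near $0$. The complex conjugate of $K_{a,b}$ is $K_{b,a}$.

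If $\lambda\ne0$ and $\lambda L\subset L'$, a comparison of Fourier coefficients gives the \emph{distribution relation}
\begin{equation}\label{eq:dist}
K^{L'}_{a,b}(z)=\lambda^{a-1}\bar\lambda^{b-1}\sum_{\xi\in\C/L,\ \lambda\xi=z}K^L_{a,b}(\xi),\qquad z\in\C/L'.
\end{equation}
For $\lambda=-1$ and $L'=L$ it reads $K_{a,b}(-z)=(-1)^{a+b}K_{a,b}(z)$. We are interested in equations with algebraic arguments which are not of this kind.

\begin{definition}
A \emph{functional equation} for $K_{a,b}$ on $E$ is an identity
$$\sum_ic_iK_{a,b}(w_i(p))=\mathrm{const},\qquad p\in S,$$
where $S$ is a compact connected Riemann surface, the $w_i\colon S\to E$ are finitely many non-constant holomorphic maps, and $c_i\in\Q$. Two maps are \emph{parallel} if their pull-backs of $dz$ are proportional over $\C$. The equation is \emph{trivial} if the sum over each class of parallel maps is already constant.
\end{definition}

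Every linear combination of distribution relations is trivial, including the relations that come from complex multiplication.

For the classical polylogarithms, non-trivial functional equations were found by Kummer \cite{Ku} up to weight $5$ and by Gangl \cite{Ga} up to weight $7$; see also the introduction of \cite{CP}. In the elliptic case Bloch \cite{Bl} attached an equation of weight $2$ to every rational function on $E$, and these equations enter the definition of the elliptic Bloch group in \cite{GL}. The functions of higher weight appear in the elliptic Zagier conjecture for symmetric powers of $E$ (\cite{Wi}, \cite{ZG}), but we know of no earlier non-trivial functional equation for any of them. Broedel and Kaderli \cite{BK} treat weight $2$ and leave the higher functions to future work. The relations of Samart \cite{Sa} for the elliptic trilogarithm concern values at torsion points.

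The main theorem of this paper shows that such equations exist.

\begin{theorem}\label{thm:main}
The function $K_{a,b}$ satisfies a non-trivial functional equation on $E$ in each of the following cases:
\begin{enumerate}
\item $E$ is arbitrary and $2\leq a+b-1\leq5$,
\item $E=\C/\Z[\sqrt{-2}]$, $\min(a,b)=1$ and $2\leq a+b-1\leq15$.
\end{enumerate}
\end{theorem}

The first part is the elliptic counterpart of Kummer's result. We do not know whether non-trivial equations exist in every weight.

Here is a geometric example in weight $3$. Embed $E$ in $\PP^2$ so that three points are collinear exactly when their sum is zero.

\begin{proposition}\label{prop:cubic}
Let $a+b=4$. Let $P\notin E$ be a point lying on six distinct tangent lines to $E$, and let $r_1,\dots,r_6$ be the points of tangency. If a line through $P$ meets $E$ in $x_1,x_2,x_3$, then
$$\sum_{i<j}K_{a,b}(x_i-x_j)+\sum_{i=1}^3\sum_{k=1}^6\Bigl(\tfrac12K_{a,b}(x_i+2r_k)-2K_{a,b}(x_i-r_k)\Bigr)$$
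does not depend on the line.
\end{proposition}

The equation of weight $5$ is explicit too. For $s\in\C\setminus\{\pm1\}$ consider the smooth projective curves of genus one
$$E_+\colon v^2=(u+2)(u^3-3u+2s),\qquad E_-\colon v^2=-3(u-2)(u^3-3u+2s).$$
We identify $E_\pm$ with $\C/L_\pm$ so that $dz=du/v$. The function $f_\pm=u^3-3u$ has degree $6$ on $E_\pm$. For $t,t'\in\PP^1$ put
$$\Phi_\pm(t,t')=\sum_{f_\pm(z)=t}\ \sum_{f_\pm(z')=t'}K^{L_\pm}_{a,b}(z-z'),$$
where points are counted with multiplicities.

\begin{theorem}\label{thm:five}
Every elliptic curve is isomorphic to $E_+$ for some $s$, and the lattices $L_+$ and $L_-$ are commensurable. If $a+b=2m+2$ with $m\in\{1,2\}$, then the function $\Psi=\Phi_+-3^m\Phi_-$ satisfies
$$2\Psi(t,t')=\Psi(t,t)+\Psi(t',t').$$
\end{theorem}

\subsection{The Plan of the Proofs}

Let $S$ be a compact connected Riemann surface. Put $V=H^0(S,\Omega^1)$ and $V_{j,k}=\Sym^jV\otimes\Sym^k\bar V$. For $\omega\in V$ we write $\omega^j\bar\omega^k$ for the corresponding element of $V_{j,k}$. For a divisor $\Delta=\sum n_e[e]$ on $\C/L$ with complex coefficients we put $K_{a,b}(\Delta;z)=\sum n_eK^L_{a,b}(z-e)$.

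\begin{definition}
A \emph{system} on $S$ is a finite collection of non-constant holomorphic maps $\varphi_i\colon S\to\C/L_i$ and of divisors $\Delta_i$ on $\C/L_i$, not all zero, such that the forms $\omega_i=\varphi_i^*dz$ are pairwise non-proportional. Let $A_i$ be the covolume of $L_i$. The system is \emph{balanced of type $(a,b)$} if
\begin{align}
\sum_i\omega_i^{a-1}\bar\omega_i^{b-1}\otimes\varphi_i^*\Delta_i&=0\quad\text{in }V_{a-1,b-1}\otimes\Div(S),\label{eq:B1}\\
\sum_i\frac{\deg\Delta_i}{A_i}\,\omega_i^a\bar\omega_i^b&=0\quad\text{in }V_{a,b}.\label{eq:B2}
\end{align}
Let $F$ be $\Q$ or $\Q(\sqrt{-2})$. The system is \emph{$F$-rational for $L$} if all $L_i$ are commensurable with $L$, all $\Delta_i$ have coefficients in $F$, and all $\omega_i$ have coordinates in $F$ with respect to one basis of $V$.
\end{definition}

In the third section we prove the following criterion.

\begin{proposition}\label{prop:crit}
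For a balanced system of type $(a,b)$ and for $1\leq j\leq a$, $1\leq k\leq b$, the function
$$U_{j,k}(p)=\sum_iK_{j,k}(\Delta_i;\varphi_i(p))\,\omega_i^{a-j}\bar\omega_i^{b-k}\in V_{a-j,b-k}$$
is constant on $S$.
\end{proposition}

This is an elliptic version of Zagier's criterion for the classical polylogarithms \cite{Za91}. Conditions of the same shape occur in the elliptic Zagier conjecture \cite{GL,Wi,ZG}. The main point is therefore to find balanced systems. This is done in the fourth and the fifth sections.

\begin{proposition}\label{prop:any}
Let $a+b=6$. For every lattice $L$ there is a balanced system of type $(a,b)$ which is $\Q$-rational for $L$.
\end{proposition}

\begin{proposition}\label{prop:cm}
There is a balanced system of type $(15,1)$ which is $\Q(\sqrt{-2})$-rational for $\Z[\sqrt{-2}]$.
\end{proposition}

Both systems live on curves of genus two from Bolza's list of curves with extra automorphisms \cite{Bo}. The idea of summing over the fibres of a map, and of exploiting a large symmetry group, is familiar from the classical case (see \cite{Ga}). In the second section we derive Theorem \ref{thm:main} from these three propositions. Proposition \ref{prop:cubic} and Theorem \ref{thm:five} are proved in the fourth section.

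\section{The Passage from Balanced Systems to Theorem \ref{thm:main}}

\begin{lemma}\label{lem:descent}
Suppose that there is a balanced system of type $(a,b)$ which is $F$-rational for $L$. Let $1\leq j\leq a$, $1\leq k\leq b$ and $j+k\geq3$. Then $K_{j,k}$ satisfies a non-trivial functional equation on $\C/L$, with coefficients in $F$ instead of $\Q$.
\end{lemma}

\begin{proof}
Since $F$ is infinite, there is a linear form $\ell$ on $V$ with $\ell(\omega_i)\in F\setminus\{0\}$ for all $i$. Put $c_i=\ell(\omega_i)^{a-j}\,\overline{\ell(\omega_i)}^{\,b-k}\in F\setminus\{0\}$. By Proposition \ref{prop:crit} the function
\begin{equation}\label{eq:scalar}
\sum_ic_iK_{j,k}(\Delta_i;\varphi_i(p))
\end{equation}
is constant. If $\Delta_i=\sum n_e[e]$ is non-zero, then by \eqref{eq:diff}
$$\partial_z^j\partial_{\bar z}^kK_{j,k}(\Delta_i;z)=\sum n_e\delta_e-\deg\Delta_i/A_i\neq0.$$
As $\varphi_i$ is surjective, the $i$-th summand of \eqref{eq:scalar} is then not constant.

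Choose an integer $N\geq1$ with $NL\subset L_i$ for all $i$. After replacing $S$ by a finite connected cover, we may assume that each $\varphi_i$ lifts through the isogeny $N\colon\C/L\to\C/L_i$. Formula \eqref{eq:dist} with $\lambda=N$ expresses the $i$-th summand as an $F$-linear combination of functions $K^L_{j,k}(w)$, where $w\colon S\to\C/L$ and $w^*dz=\omega_i/N$. So the sums over the classes of parallel maps are exactly the summands of \eqref{eq:scalar}, and the equation is non-trivial.
\end{proof}

We now prove Theorem \ref{thm:main}. The first case follows from Lemma \ref{lem:descent} and Proposition \ref{prop:any}.

In the second case we may assume that $b=1$, by complex conjugation. Lemma \ref{lem:descent} and Proposition \ref{prop:cm} give a non-trivial equation with coefficients in $\Q(\sqrt{-2})$. Let $\lambda=1+\sqrt{-2}$. The primes $\lambda$ and $\bar\lambda$ of $\Z[\sqrt{-2}]$ are not associated, so $\lambda^{a-1}\notin\Q$ for $a\geq2$. Thus every coefficient has the form $c=c'+c''\lambda^{1-a}$ with $c',c''\in\Q$. By \eqref{eq:dist},
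$$cK_{a,1}(z)=c'K_{a,1}(z)+c''\sum_{\lambda\xi=z}K_{a,1}(\xi).$$
We make this substitution in every term, on a further finite cover of $S$. The coefficients become rational, and the sum over each class of parallel maps is unchanged. This proves the theorem.

\section{The Constancy Criterion}

Let us prove Proposition \ref{prop:crit}. All the functions $U_{j,k}$ are smooth outside the finite set $Z$ formed by the supports of the divisors $\varphi_i^*\Delta_i$.

We begin with $U_{1,1}$. Let $t$ be a local coordinate at a point $p\in Z$, and let $n_i$ be the coefficient of $p$ in $\varphi_i^*\Delta_i$. The function $K_{1,1}(\Delta_i;\varphi_i)-\frac2\pi n_i\log|t|$ is smooth at $p$. By \eqref{eq:B1} the logarithmic terms cancel in $U_{1,1}$, so this function extends smoothly to $S$. Outside $Z$ we have
$$\partial\bar\partial U_{1,1}=-\sum_i\frac{\deg\Delta_i}{A_i}\,\omega_i^{a-1}\bar\omega_i^{b-1}\otimes(\omega_i\wedge\bar\omega_i).$$
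The rule $\omega^a\bar\omega^b\mapsto\omega^{a-1}\bar\omega^{b-1}\otimes(\omega\wedge\bar\omega)$ is given by a linear map on $V_{a,b}$, so the right-hand side vanishes by \eqref{eq:B2}. Hence $U_{1,1}$ is harmonic on the compact surface $S$, and therefore constant.

Suppose that $U_{j,k}$ is constant and $j<a$. By \eqref{eq:diff}, outside $Z$ we have
$$\partial U_{j+1,k}=\sum_iK_{j,k}(\Delta_i;\varphi_i)\,\omega_i^{a-j-1}\bar\omega_i^{b-k}\otimes\omega_i,$$
where the last factor is regarded as a form on $S$. This is the image of $U_{j,k}$ under the natural linear map $V_{a-j,b-k}\to V_{a-j-1,b-k}\otimes V$. So $\partial U_{j+1,k}$ is a holomorphic form, and $U_{j+1,k}$ is harmonic outside $Z$. It is also continuous on $S$, because $K_{j+1,k}$ is continuous. Its singularities are therefore removable, and it is constant.

The step from $(j,k)$ to $(j,k+1)$ is the same, with $\bar\partial$ in place of $\partial$. The proposition follows by induction.

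\section{The Case of an Arbitrary Elliptic Curve}

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
The projection from $P$ is a map $E\to\PP^1$ of degree $3$ with six simple branch points. Its Galois closure $S$ has group $S_3$ and carries three maps $x_i\colon S\to E$ with sum zero. The forms $\omega_i=x_i^*dz$ span a non-zero quotient of the irreducible two-dimensional representation of $S_3$. So $\omega_1$ and $\omega_2$ are linearly independent.

Consider the system formed by the three maps $x_i-x_j$, $i<j$, each with the divisor $[0]$, and by the three maps $x_i$, each with the divisor
$$\Delta=\sum_{k=1}^6\Bigl(\tfrac12[-2r_k]-2[r_k]\Bigr).$$
By Proposition \ref{prop:crit} it suffices to show that it is balanced of type $(a,b)$.

All the pulled back divisors are supported over the branch points. At a point over the $k$-th branch point we have, up to a permutation, $x_1=x_2=r_k$ and $x_3=-2r_k\neq r_k$. There $x_1-x_2$, $x_1-r_k$ and $x_2-r_k$ vanish to order $1$, while $x_3+2r_k$ vanishes to order $2$. Put $T(\omega)=\omega^{a-1}\bar\omega^{b-1}$. Condition \eqref{eq:B1} becomes
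$$T(\omega_1-\omega_2)+T(\omega_1+\omega_2)-2T(\omega_1)-2T(\omega_2)=0.$$
This is the parallelogram law for the real quadratic map $T$.

Since $\deg\Delta=-9$, condition \eqref{eq:B2} says that $\sum_{i<j}Q(\omega_i-\omega_j)=9\sum_iQ(\omega_i)$ for the real quartic map $Q(\omega)=\omega^a\bar\omega^b$. Every real quartic form is a linear combination of fourth powers of linear forms. So the condition follows from the identity $\sum_{i<j}(y_i-y_j)^4=9\sum_iy_i^4$, valid when $y_1+y_2+y_3=0$.
\end{proof}

We turn to the curves $E_\pm$. Put $\zeta=e^{2\pi i/3}$ and $\mu=\zeta-\zeta^2=\sqrt{-3}$. Let $S$ be the curve of genus two
$$y^2=x^6+2sx^3+1.$$
It has the automorphisms $\rho(x,y)=(\zeta x,y)$ and $\iota(x,y)=(x,-y)$. Define $\pi_\pm\colon S\to E_\pm$ by
$$\pi_+(x,y)=\Bigl(x+\frac1x,\ \frac{y(x+1)}{x^2}\Bigr),\qquad \pi_-(x,y)=\Bigl(x+\frac1x,\ \frac{\mu y(x-1)}{x^2}\Bigr).$$
For $k\in\Z/3$ we have
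\begin{equation}\label{eq:common}
f_\pm\circ\pi_\pm\circ\rho^k=f,\qquad\text{where } f=x^3+x^{-3}.
\end{equation}
In the basis $X=x\,dx/y$, $Y=dx/y$ of $V$, the forms $\omega_k^\pm=(\pi_\pm\rho^k)^*(du/v)$ are
$$\omega_k^+=\zeta^{-k}X-\zeta^kY,\qquad\omega_k^-=\mu^{-1}(\zeta^{-k}X+\zeta^kY).$$
These six forms are pairwise non-proportional, and
\begin{equation}\label{eq:G2}
\omega_0^-+\omega_1^-+\omega_2^-=0,\qquad\omega_k^+=\omega_{k+2}^--\omega_{k+1}^-.
\end{equation}
Together with their negatives they form a root system of type $G_2$.

\begin{lemma}\label{lem:curves}
The lattices $L_+$ and $L_-$ are commensurable. Every elliptic curve is isomorphic to $E_+$ for some $s\neq\pm1$.
\end{lemma}

\begin{proof}
The periods of $\omega_0^+$ form a subgroup of finite index in $L_+$. By \eqref{eq:G2} they lie in $L_-$. This gives the first statement.

In the coordinates $r=1/(u+2)$ and $v'=vr^2$ the curve $E_+$ is $v'^2=2(s-1)r^3+(1-3r)^2$. Put $h=54/(1-s)$ and $r=-h^{1/3}\xi/3$. We get $v'^2=4\xi^3+(h^{1/3}\xi+1)^2$, whose $j$-invariant is
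$$\frac{h(h-24)^3}{h-27}.$$
The parameter $h$ runs over $\C\setminus\{0,27\}$. On this set the function above takes every complex value, the value $0$ being taken at $h=24$.
\end{proof}

\begin{lemma}\label{lem:design}
Let $a+b=2m+2$ with $m\in\{1,2\}$, and let $T(\omega)=\omega^{a-1}\bar\omega^{b-1}$. Then
$$\sum_kT(\omega_k^+)=3^m\sum_kT(\omega_k^-).$$
\end{lemma}

\begin{proof}
In $T(\omega_k^\pm)$ the coefficient of $X^{a-1-i}Y^i\bar X^j\bar Y^{b-1-j}$ depends on $k$ through the factor $\zeta^{2k(i+j-m)}$. Since $|i+j-m|\leq2$, only the monomials with $i+j=m$ survive the summation over $k$. Apart from common binomial coefficients, such a monomial has the coefficient $(-1)^{i+b-1-j}=(-1)^{m+b-1}$ in $T(\omega_k^+)$. In $T(\omega_k^-)$ it has the coefficient $\mu^{1-a}\bar\mu^{1-b}=(-1)^{m+b-1}3^{-m}$.
\end{proof}

We can now prove Proposition \ref{prop:any} and Theorem \ref{thm:five}. Let $a,b,m$ be as in Lemma \ref{lem:design}. Fix $t\neq t'$ in $\PP^1$ and put $D_\pm=f_\pm^*([t]-[t'])$. Consider the system formed by the three maps $\pi_+\rho^k$, each with the divisor $D_+$, and the three maps $\pi_-\rho^k$, each with the divisor $-3^mD_-$.

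By \eqref{eq:common} the divisor $(\pi_\pm\rho^k)^*D_\pm=f^*([t]-[t'])$ is the same for all six maps. So \eqref{eq:B1} follows from Lemma \ref{lem:design}. Condition \eqref{eq:B2} holds because $\deg D_\pm=0$. By \eqref{eq:G2} and Lemma \ref{lem:curves} the system is $\Q$-rational for $L_+$. These properties are preserved when all the lattices are multiplied by one constant, and every lattice is homothetic to some $L_+$. This proves Proposition \ref{prop:any}.

For a general point $p\in S$ the six points $\pi_\pm\rho^k(p)$, $\pi_\pm\rho^k(\iota p)$ form the fibre of $f_\pm$ over $f(p)$. By continuity, for every $p$ we have
$$U_{a,b}(p)+U_{a,b}(\iota p)=\Psi(f(p),t)-\Psi(f(p),t').$$
The left-hand side is constant by Proposition \ref{prop:crit}. Taking $f(p)=t$ and then $f(p)=t'$, we obtain
$$\Psi(t,t)-\Psi(t,t')=\Psi(t',t)-\Psi(t',t').$$
The function $\Psi$ is symmetric because $K_{a,b}$ is even. Theorem \ref{thm:five} follows.

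\section{The Case of Complex Multiplication by $\sqrt{-2}$}

In this section $F=\Q(\sqrt{-2})$ and $S$ is the Bolza curve $y^2=x^5-x$. Our system will consist of $12$ maps of degree $2$ and $24$ maps of degree $6$.

The branch points $0,\infty,\pm1,\pm i$ of $x$ are the vertices of a regular octahedron, which we draw on the Riemann sphere. We identify them with the Weierstrass points of $S$. Each of the $24$ rotations of the octahedron has two lifts to $S$, which differ by the hyperelliptic involution $\iota$. The lifts form a group $G$ of order $48$.

The group $G$ preserves the Hermitian norm $\|\omega\|^2=\frac i2\int_S\omega\wedge\bar\omega$ on $V$, and $\iota^*=-1$. For a map $\varphi\colon S\to\C/L$ we have
\begin{equation}\label{eq:degree}
\|\varphi^*dz\|^2=A\deg\varphi.
\end{equation}
We identify $\PP(V)$ with the Riemann sphere by sending $(\alpha x+\beta)\,dx/y$ to $-\beta/\alpha$. This identification is compatible with the action of $G$.

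There are six half-turns about axes through midpoints of opposite edges. The square of a lift of such a half-turn fixes the points over these midpoints, so it is $1$ and not $\iota$. Hence the lift acts on $V$ with eigenvalues $1$ and $-1$, and its eigenlines are the two midpoints on the axis. We call these twelve lifts $\sigma_1,\dots,\sigma_{12}$ \emph{reflections}. Each quotient $S/\sigma_j$ has genus one. Let $\varphi_j\colon S\to\C/L_j$ be the quotient map, and let $\omega_j=\varphi_j^*dz$. The lines $\C\omega_j$ are the twelve midpoints of edges.

\begin{lemma}\label{lem:field}
The lattices $L_j$ can be chosen inside $F$. Every form with periods in $F$ is then an $F$-linear combination of $\omega_1$ and $\omega_2$.
\end{lemma}

\begin{proof}
Let $\epsilon=e^{\pi i/4}$ and $g(x,y)=(ix,\epsilon y)$. The eigenvalues of $g^*$ on $V$ are $\epsilon$ and $\epsilon^3$, so $g^*+(g^*)^3$ is the scalar $\sqrt{-2}$. Hence the group of periods of any form is stable under $\sqrt{-2}$. So $L_j\otimes\Q$ is an $F$-line, and we can rescale $L_j$ into $F$.

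Choose two integral cycles on which the period matrix of $\omega_1,\omega_2$ is invertible. If $\alpha\omega_1+\beta\omega_2$ has periods in $F$, then integration over these cycles shows that $\alpha,\beta\in F$.
\end{proof}

Fix a face of the octahedron, and let $\rho\in G$ be an element of order $3$ which lifts a rotation about its centre. It has four fixed points, lying over the centres of this face and of the opposite one. Let $N$ be a vertex of the face and $N'$ the opposite vertex. We number the reflections so that $\C\omega_1$ is the midpoint of the edge joining $N$ and $\rho N$. Put
$$w=\varphi_1-\varphi_1\circ\rho\colon S\to\C/L_1,\qquad\eta=w^*dz=\omega_1-\rho^*\omega_1.$$

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item The divisor $D=w^*[0]$ is the sum of $N$, $N'$ and the four fixed points of $\rho$, each with multiplicity one.
\item The orbit of the line $\C\eta$ under $G$ consists of $24$ lines, and contains none of the lines $\C\omega_j$.
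\end{enumerate}
\end{lemma}

\begin{proof}
By the Riemann--Hurwitz formula $S/\rho$ has genus zero. Since $\rho^*$ is not a scalar, its eigenvalues on $V$ are $\zeta$ and $\zeta^2$. Therefore $\|\eta\|^2=3\|\omega_1\|^2$, and $\deg w=6$ by \eqref{eq:degree}. Clearly $w$ vanishes at the fixed points of $\rho$. It also vanishes at $N$ and $N'$, because $\rho N=\sigma_1N$ and $\rho N'=\sigma_1N'$. We have found six distinct zeros, which proves the first statement.

The ratio $1+\zeta$ of the eigenvalues of $1-\rho^*$ is a primitive sixth root of unity. So $\C\eta$ is obtained from $\C\omega_1$ by a rotation through $60^\circ$ about the centre of our face. It lies on the inscribed circle of this spherical triangle and is not one of the three points of tangency. Thus it is an interior point of the face different from the centre. No non-trivial rotation of the octahedron fixes such a point, and the second statement follows.
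\end{proof}

Let $R\subset G$ be a set of representatives of $G/\langle\iota\rangle$. The maps $w\circ g$ for $g\in R$, each with the divisor $[0]$, form the first part of our system. Their contribution to the coefficient of a point $p$ in \eqref{eq:B1} is
$$\tau_p=\sum_{g\in R,\ gp\in D}(g^*\eta)^{14}=\frac12\sum_{g\in G,\ gp\in D}(g^*\eta)^{14}\in\Sym^{14}V.$$
Here we have used $\iota D=D$. The second expression shows that
\begin{equation}\label{eq:equiv}
h^*\tau_{hp}=\tau_p\qquad\text{for all }h\in G.
\end{equation}
The twelve tensors $\omega_j^{14}$ are linearly independent, so they span a subspace of codimension $3$ in $\Sym^{14}V$. The next lemma is the key step.

\begin{lemma}\label{lem:span}
For every $p\in S$ the tensor $\tau_p$ lies in the span of the tensors $\omega_j^{14}$.
\end{lemma}

\begin{proof}
If $\tau_p\neq0$, then $p$ lies over a vertex or over the centre of a face. By Lemma \ref{lem:w}, the condition $gp\in D$ means that $g$ takes the axis through $x(p)$ to the axis $NN'$ or to the axis of $\rho$, respectively. So $\tau_{hp}=\tau_p$ whenever $h\in G$ preserves the axis through $x(p)$. By \eqref{eq:equiv}, $\tau_p$ is invariant under such elements $h$. An axis through a vertex is perpendicular to two edge axes, and an axis through the centre of a face is perpendicular to three. Hence $\tau_p$ is invariant under two reflections $\sigma,\sigma'$ with different axes.

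The space $\Sym^nV$ is dual to the space of homogeneous polynomials of degree $n$ on $V$, by $\langle Q,\omega^n\rangle=Q(\omega)$. Let $\delta$ be a non-zero polynomial of degree $12$ which vanishes on the lines $\C\omega_j$. A reflection preserves two of these lines and exchanges the other ten in pairs. In coordinates in which it is $(\alpha,\beta)\mapsto(\alpha,-\beta)$, the polynomial $\delta$ is therefore a multiple of $\alpha\beta\prod_{k=1}^5(\alpha^2-c_k\beta^2)$. So every reflection changes the sign of $\delta$.

Define $q\in\Sym^2V$ by $\langle Q,q\rangle=\langle\delta Q,\tau_p\rangle$ for all quadratic polynomials $Q$. Then $\sigma^*q=-q$, so $q$ is a multiple of the product of the two eigenvectors of $\sigma$. The same holds for $\sigma'$. Since $\sigma$ and $\sigma'$ have different pairs of eigenlines, $q=0$.

Thus $\tau_p$ is annihilated by all polynomials of degree $14$ divisible by $\delta$. These are exactly the polynomials which annihilate all the tensors $\omega_j^{14}$. The lemma follows.
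\end{proof}

Write $\tau_p=\sum_jc_{j,p}\,\omega_j^{14}$. The coefficients are unique, and they lie in $F$ by Lemma \ref{lem:field}. The reflection $\sigma_j$ fixes $\omega_j$ and permutes the other eleven lines, so \eqref{eq:equiv} gives $c_{j,\sigma_jp}=c_{j,p}$. Hence there is a divisor $\Delta_j$ on $\C/L_j$, with coefficients in $F$, such that
$$\varphi_j^*\Delta_j=-\sum_pc_{j,p}\,[p].$$
The pairs $(\varphi_j,\Delta_j)$ form the second part of our system. We denote the members of the first part by $(\varphi_i,\Delta_i)$, $13\leq i\leq36$, and put $\omega_i=\varphi_i^*dz$ for them as well.

By Lemma \ref{lem:w} the $36$ forms are pairwise non-proportional. By Lemma \ref{lem:field} the system is $F$-rational for $\Z[\sqrt{-2}]$. It satisfies \eqref{eq:B1} for the type $(15,1)$ by construction. It remains to verify \eqref{eq:B2}.

\begin{lemma}\label{lem:B2}
The tensor $M=\sum_{i=1}^{36}A_i^{-1}\deg\Delta_i\cdot\omega_i^{15}\bar\omega_i\in V_{15,1}$ is zero.
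\end{lemma}

\begin{proof}
Put $\theta_i=\deg(\varphi_i^*\Delta_i)\,\omega_i^{14}$. Taking degrees in \eqref{eq:B1} we get $\sum_i\theta_i=0$. By \eqref{eq:degree},
$$M=\sum_i\theta_i\cdot\frac{\omega_i\bar\omega_i}{\|\omega_i\|^2},$$
and the second factor depends only on the line $\C\omega_i$.

The group $G$ permutes the tensors $\theta_i$ in the same way as the lines $\C\omega_i$. For $i\geq13$ this is clear, as these tensors are $6(g^*\eta)^{14}$ with $g\in R$. For $i\leq12$ it holds because the $\theta_i$ are the components of the invariant tensor $-\sum_{i\geq13}\theta_i$ along the independent lines $\C\omega_i^{14}$. So $M$ is invariant under $G$.

Consider the contraction $V_{15,1}\to\Sym^{14}V$ with the Hermitian form. It sends $\omega^{15}\bar\omega$ to $\|\omega\|^2\omega^{14}$, so it sends $M$ to $\sum_i\theta_i=0$. As a representation of the unitary group of $V$, the space $\bar V$ is $V\otimes\det^{-1}$. By the Clebsch--Gordan formula the kernel of the contraction is $\Sym^{16}V\otimes\det^{-1}$. So $M$ corresponds to a binary form $M'\in\Sym^{16}V$ with $g^*M'=\det(g^*)M'$ for all $g\in G$.

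In particular every reflection changes the sign of $M'$. Hence $M'$ is divisible by the $(-1)$-eigenvector of every reflection, and $M'=\omega_1\cdots\omega_{12}\,M''$ with $M''\in\Sym^4V$. If $M''$ were non-zero, its linear factors would give a non-empty $G$-invariant subset of $\PP(V)$ with at most $4$ points. But every orbit of the rotation group of the octahedron has at least $6$ points. So $M''=0$ and $M=0$.
\end{proof}

This completes the proof of Proposition \ref{prop:cm}, and with it the proof of Theorem \ref{thm:main}.

\end{document}
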